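\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A short proof of abelian structure in approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pyber found abelian subgroups of quasi-polynomial size in all finite groups. Schildkraut extended this to sets of small tripling, both in solvable groups and in finite groups that do not involve large alternating groups. We give a short proof of Schildkraut's two theorems, with better bounds.

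The main step is to show that a $K$-approximate group $A\subset\GL_d(\FF)$ satisfies $\abs{A^2\cap H}\geq\abs{A^2}^{c/d^9}/(2K)$ for some abelian subgroup $H$. The polynomial dependence on $d$ was conjectured by Schildkraut. We obtain it by counting eigenvalues, using only linear algebra and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One way to carry a theorem of additive combinatorics over to a non-abelian group is to apply it in the cosets of a large abelian subgroup; see \cite{Sch,Sab} for recent accounts of this method. In finite groups, the subgroup is supplied by a theorem of Pyber.

\begin{theorem}[\cite{Pyber}]\label{thm:Pyber}
The largest abelian subgroup of a finite group $G$ has order at least $\exp(c\log^{1/2}\abs G)$.
\end{theorem}

Here and below, $c$ denotes a positive absolute constant. Schildkraut \cite{Sch} proved two analogues of this theorem for sets of small tripling, and applied them to Ramsey Cayley graphs and to progression-free sets. We reprove both, in the following stronger forms. A set is \emph{commuting} if its elements commute pairwise.

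\begin{theorem}\label{thm:solv}
Let $A=A^{-1}$ be a finite nonempty subset of a solvable group, with $\abs{A^3}\leq K\abs A$. Then $A^4$ contains a commuting set of size at least
\[\exp\left(c\,\frac{\log^{1/4}\abs A}{\log^{1/2}2K}\right).\]
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $G$ be a finite group none of whose subquotients is the alternating group $\Alt(d)$. Let $A=A^{-1}$ be a nonempty subset of $G$ with $\abs{A^3}\leq K\abs A$. Then $A^4$ contains a commuting set of size at least
\[\exp\left(c\,\frac{\log^{1/5}\abs A}{d^{18/5}\log^{2/5}2K}\right).\]
\end{theorem}

Under the same hypotheses, \cite[Theorems~1.2 and~1.3]{Sch} give the respective bounds
\[\exp\left(\frac{c\log^{1/6}\abs A}{\log 2K}\right)\qquad\text{and}\qquad
\exp\left(\frac{c\log^{1/8}\abs A}{e^{O(\log^2d\,\log(1+\log d))}\log 2K}\right).\]
These follow from ours. Indeed, apart from the trivial case $\abs A=1$, both $\log\abs A$ and $\log 2K$ are at least $\log 2$, and the hypothesis of Theorem~\ref{thm:gen} forces $d\geq3$.

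No result of \cite{Sch} is assumed here, nor is Theorem~\ref{thm:Pyber}. Our inputs are textbook facts and, for Theorem~\ref{thm:gen} only, the same consequence of the classification of finite simple groups that is used in \cite{Sch}.

\subsection{Approximate groups of matrices}

Most of the proof in \cite{Sch} concerns linear groups, and this is where the main simplification lies.

\begin{theorem}\label{thm:GL}
For every field $\FF$ and every $K$-approximate group $A\subset\GL_d(\FF)$, there is an abelian subgroup $H\leq\GL_d(\FF)$ with
\[\abs{A^2\cap H}\geq\frac1{2K}\abs{A^2}^{c/d^9}.\]
\end{theorem}

This proves \cite[Conjecture~12.4]{Sch}. A version with quasi-polynomial dependence on $d$ is obtained in \cite[Sections~5--8]{Sch} by repeatedly refining a flag. That iteration calls on two others: a rank-reduction procedure, which finds elements without very large eigenspaces, and a procedure which turns concentration on an affine subspace into concentration on a subgroup. We need none of the three. In their place we apply one short counting statement, Lemma~\ref{lem:key}, twice.

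The passage to Theorems~\ref{thm:solv} and~\ref{thm:gen} rests on two ideas from \cite{Sch}: descent through centralizers, and the use of almost-periodicity to fit long products inside $A^4$. We shorten it by bounding the length of all centralizer chains at the outset. There is then no need to carry a dissociated set through the descent, and the theory of $(R,\beta)$-commutable classes in \cite[Sections~3--4]{Sch} is replaced by Lemma~\ref{lem:descent}.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:approach} proves Theorem~\ref{thm:solv} and deduces Theorem~\ref{thm:gen} from Theorem~\ref{thm:GL}. We outline the proof of Theorem~\ref{thm:GL} in Section~\ref{sec:strategy} and give it in Section~\ref{sec:GL}. Section~\ref{sec:conclusion} mentions what remains open, and the appendix treats the input from the classification.

\section{Preliminaries}\label{sec:prelim}

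Logarithms are natural unless a base is shown, and all implied constants are absolute.

\subsection{Groups}
We write $Z(H)$ for the center of $H$, $[H,H]$ for its commutator subgroup, and $C_H(x)$ for the group of elements of $H$ that commute with $x$. When $H$ is a matrix group, $x$ may be any matrix. A \emph{normal series} of $Q$ is a chain $Q=Q_0\geq\dots\geq Q_s=\{1\}$, with $s\geq1$, of normal subgroups of $Q$; its \emph{factors} are the groups $Q_i/Q_{i+1}$. A solvable group has a normal series with abelian factors. A nontrivial finite group has a normal series, namely a chief series, whose factors are direct products of simple groups.

The following standard consequence of the classification is proved in Appendix~\ref{sec:cfsg}.

\begin{lemma}\label{lem:cfsg}
A finite simple group with no subquotient $\Alt(d)$ embeds in $\GL_n(\FF)$ for some field $\FF$ and some $n=O(d^2)$.
\end{lemma}

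\subsection{Approximate groups}
A finite subset $A$ of a group $\Gamma$ is a \emph{$K$-approximate group} if $1\in A=A^{-1}$ and $A^2$ is covered by at most $K$ left translates of $A$. Then $A^k$ is covered by at most $K^{k-1}$ left translates of $A$. For $H\leq\Gamma$ we abbreviate
\[A_H:=A^2\cap H.\]
The next lemma is standard; compare \cite[Section~2.6]{Tointon}.

\begin{lemma}\label{lem:slice}
Let $A\subset\Gamma$ be a $K$-approximate group, let $\phi$ be a homomorphism defined on $H\leq\Gamma$, and let $k\geq1$.
\begin{enumerate}[(1)]
\item $\abs{\phi(A^k\cap H)}\leq K^{k-1}\abs{\phi(A_H)}$. In particular, $\abs{A^k\cap H}\leq K^{k-1}\abs{A_H}$.
\item $\phi(A_H)$ is a $K^3$-approximate group.
\item $\abs{A_H}\leq K^3\abs{A_{\ker\phi}}\abs{\phi(A_H)}$.
\item If $Y\subset A^k\cap H$ and $\abs Y\geq\delta\abs{A_H}>0$, then $\abs{\phi(Y)}\geq\delta K^{-k-1}\abs{\phi(A_H)}$.
\end{enumerate}
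\end{lemma}

\begin{proof}
If $h\in xA\cap H$, then $xA\cap H\subset hA_H$. So $A^k\cap H$ is covered by at most $K^{k-1}$ sets $hA_H$ with $h\in H$, which gives (1) and, with $k=4$, gives (2). For (3), note that each fiber $X$ of $\phi$ on $A_H$ has $X^{-1}X\subset A^4\cap\ker\phi$. For (4), let $Y_0$ be a largest fiber of $\phi$ on $Y$. Then
\[\abs{\phi(A_H)}\frac{\abs Y}{\abs{\phi(Y)}}\leq\abs{\phi(A_H)}\abs{Y_0}\leq\abs{A_HY_0}\leq\abs{A^{k+2}\cap H}\leq K^{k+1}\abs{A_H}.\qedhere\]
\end{proof}

\subsection{Sets of small tripling}
We use Ruzsa's triangle inequality $\abs U\abs{V^{-1}W}\leq\abs{UV}\abs{UW}$, and his covering lemma, which says that $U$ is covered by at most $\abs{UV}/\abs V$ left translates of $VV^{-1}$; see \cite[Chapter~2]{Tointon}. The next lemma is due to Sanders \cite[Proposition~4.1]{Sanders} and uses the sampling method of Croot and Sisask \cite{CS}. We include their argument for completeness.

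\begin{lemma}\label{lem:CS}
Let $A=A^{-1}$ be finite and nonempty with $\abs{A^3}\leq K\abs A$, and let $t$ be a positive integer. For some $L=\exp(O(t^2\log^22K))$ there is an $L$-approximate group $B$ with $B^t\subset A^4$ and $\abs B\geq\abs A/L$.
\end{lemma}

\begin{proof}
Let $p$ be the least even integer with $2^p\geq2K$, and put $u=5t$, $k=25u^2p$ and $\eps=\frac2{5u}\abs A^{1/p}$. The function $f=\abs A^{-1}\sum_{a\in A}1_{aA^2}$ equals $1$ on $A$ and vanishes outside $A^3$. Write $\tau_gf(x)=f(g^{-1}x)$, and for a $k$-tuple $\mathbf a$ of group elements put $f_{\mathbf a}=k^{-1}\sum_i1_{a_iA^2}$.

By symmetrization and Khintchine's inequality, an average of $k$ independent $\{0,1\}$-valued random variables has $p$th central moment at most $(p/k)^{p/2}$. If the $a_i$ are independent and uniform in $A$, summing this over the points of $A^3$ gives
\[\mathbb E\norm{f_{\mathbf a}-f}_p^p\leq K\abs A(5u)^{-p}\leq\eps^p/2.\]
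So at least half of these tuples are \emph{good}, meaning that $\norm{f_{\mathbf a}-f}_p\leq\eps$.

For $b\in A$ and $\mathbf a$ good, the tuple $b\mathbf a=(ba_1,\dots,ba_k)$ takes at most $\abs{A^2}^k\leq K^k\abs A^k$ values. Hence some value $\mathbf y$ arises from every $b$ in a set $X$ of size at least $\abs A/(2K^k)$. For $b\in X$ we have $\norm{f_{\mathbf y}-\tau_bf}_p\leq\eps$, so $\norm{\tau_sf-f}_p\leq2\eps$ for all $s\in S:=X^{-1}X$. For $s\in S^u$ we get $\norm{\tau_sf-f}_p\leq2u\eps<\abs A^{1/p}$. Thus $\tau_sf$ is nonzero somewhere on $A$, which forces $s\in A^4$.

Take $B=S^2$ and $L=2K^{k+2}$. The triangle inequality gives $\abs{S^5}\leq\abs{A^4}\leq K^2\abs A\leq L\abs S$, so $B^2=S^4$ is covered by at most $L$ left translates of $B$.
\end{proof}

\section{Descent through centralizers}\label{sec:approach}

\subsection{A model case}
For motivation, let $G$ be a finite solvable group whose abelian subgroups have order at most $m$, and put $r=\log_2m$. Pass repeatedly to the centralizer of a non-central element. The chosen elements generate larger and larger abelian groups, so the process reaches an abelian group within $r$ steps. Each step has index at most $\abs{[G,G]}$, and so $\abs G\leq m\abs{[G,G]}^r$.

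Now run the process again with more care. While the current group has order greater than $m$, let $N$ be the last term of its derived series with $\abs N>m$, and choose the non-central element from $N$. The step has index at most $\abs N$, and $\abs N\leq m^{r+1}$ by the first bound. Therefore $\log\abs G=O(\log^3m)$. This is a rearrangement of the argument in \cite[Section~3.1]{Sch}, which is credited there in part to Miller.

\subsection{The approximate case}\label{sec:descent}
Fix a $K$-approximate group $A\subset\Gamma$. For $H\leq\Gamma$ put
\[\mu(H):=\log\abs{A_H},\qquad\alpha:=10\log2K+\max\{\mu(T):T\leq\Gamma\text{ abelian}\}.\]
Call a homomorphism $\pi$, defined on a subgroup of $\Gamma$, \emph{thin} if $\mu(\ker\pi)\leq\alpha$.

\begin{definition}
A \emph{centralizer chain} of length $\ell$ is a strictly decreasing sequence $H_0>\dots>H_\ell$ of subgroups of $\Gamma$ in which $H_{j+1}=C_{H_j}(x_j)$ for some $x_j\in A_{H_j}$. The \emph{depth} of $A$ is the greatest length of such a chain.
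\end{definition}

This is a variant of the central boundedness of \cite[Section~5.3]{Sch}.

\begin{lemma}\label{lem:depth}
If there is a centralizer chain of length $\ell$, then $A^{2\ell}$ contains a commuting set of size $2^\ell$. If moreover $\Gamma=\GL_d(\FF)$, then $\ell\leq d^2$.
\end{lemma}

\begin{proof}
The elements $x_0,\dots,x_{j-1}$ centralize $H_j$, whereas $x_j\in H_j$ does not. So the $x_j$ commute, and none lies in the group generated by its predecessors. Their $2^\ell$ subset products are therefore distinct. In the matrix case, none lies in the linear span of its predecessors.
\end{proof}

In the next two statements, $r\geq1$ is an upper bound for the depth of $A$.

\begin{lemma}[Descent]\label{lem:descent}
Let $G\leq\Gamma$.
\begin{enumerate}[(1)]
\item We have $\mu(G)\leq r(\mu([G,G])+2\alpha)$.
\item Let $\pi\colon G\to Q$ be thin, and let $(Q_i)_{i=0}^s$ be a normal series of $Q$. Then some $N\leq G$ has a thin homomorphism to one of the factors $Q_i/Q_{i+1}$ and satisfies $\mu(G)\leq r(\mu(N)+2\alpha)$.
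\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in A_H$ and that a subgroup $N$ contains $hxh^{-1}x^{-1}$ for all $h\in H$. The map $a\mapsto axa^{-1}x^{-1}$ sends $A_H$ into $A^8\cap N$, and each of its fibers $X$ has $X^{-1}X\subset A^4\cap C_H(x)$. By Lemma~\ref{lem:slice}(1) and $10\log K\leq\alpha$,
\begin{equation}\label{eq:step}
\mu(H)\leq\mu(C_H(x))+\mu(N)+\alpha.
\end{equation}

If $\mu(G)\leq\alpha$, both parts hold, with $N=\{1\}$ in (2). Otherwise put $H_0=G$. As long as $\mu(H_j)>\alpha$, choose $x_j\notin Z(H_j)$ and $N_j$ as follows, and put $H_{j+1}=C_{H_j}(x_j)$.
\begin{itemize}
\item For (1), take $x_j\in A_{H_j}$ and $N_j=[G,G]$.
\item For (2), let $G_i=\pi^{-1}(Q_i)$. As $G_0=G$ and $\mu(G_s)\leq\alpha$, some $i$ satisfies
\[\mu(H_j\cap G_i)>\alpha\geq\mu(H_j\cap G_{i+1}).\]
Take $N_j=H_j\cap G_i$ and $x_j\in A_{N_j}$. The group $N_j$ is normal in $H_j$, and the induced map $N_j\to Q_i/Q_{i+1}$ is thin.
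\end{itemize}
In both cases $x_j$ can be chosen outside $Z(H_j)$, because $\mu(Z(H_j))\leq\alpha$. The process stops after $\ell\leq r$ steps with $\mu(H_\ell)\leq\alpha$. Summing \eqref{eq:step} over the triples $(H_j,x_j,N_j)$ gives $\mu(G)\leq\alpha+r(\max_j\mu(N_j)+\alpha)$, which proves both parts.
\end{proof}

\begin{corollary}\label{cor:solv}
Every solvable $G\leq\Gamma$ satisfies $\mu(G)\leq5r^2\alpha$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:descent}(2) to the identity map of $G$ and a normal series with abelian factors. The resulting group $N$ has $\mu([N,N])\leq\alpha$, so $\mu(N)\leq3r\alpha$ by Lemma~\ref{lem:descent}(1).
\end{proof}

\subsection{Deducing the main theorems}
Let $A=A^{-1}$ be a finite subset of a group $G$ with $\abs{A^3}\leq K\abs A$. We may assume that $\abs A\geq2$. Let $m$ be the largest size of a commuting subset of $A^4$. Since $A^4$ contains $1$ and some other element, $r:=\lfloor\log_2m\rfloor$ is at least $1$. Our task is to bound $r$ from below.

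Let $B$ be the $L$-approximate group given by Lemma~\ref{lem:CS} with $t=2r+2$. In this subsection $\mu$, $\alpha$ and thinness refer to $B\subset G$ and $L$. Since $B^{2r+2}\subset A^4$ and $2^{r+1}>m$, Lemma~\ref{lem:depth} shows that $B$ has depth at most $r$. Moreover,
\begin{equation}\label{eq:B}
\alpha\leq10\log2L+\log m=O(r^2\log^22K)\qquad\text{and}\qquad\log\abs A\leq\mu(G)+\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Corollary~\ref{cor:solv} and \eqref{eq:B} give $\log\abs A=O(r^4\log^22K)$, and $m\geq2^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen} assuming Theorem~\ref{thm:GL}]
Apply Lemma~\ref{lem:descent}(2) to the identity map of $G$ and a chief series. This gives a subgroup with a thin homomorphism to a direct product of simple subquotients of $G$. Apply it again to this homomorphism, with the normal series that drops one direct factor at a time. By Lemma~\ref{lem:cfsg}, we obtain $N\leq G$ and a thin homomorphism $\pi\colon N\to\GL_n(\FF)$ such that
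\[n=O(d^2)\qquad\text{and}\qquad\mu(G)\leq r^2(\mu(N)+4\alpha).\]

The set $D=\pi(B_N)$ is an $L^3$-approximate group. Let $T\leq\GL_n(\FF)$ be the abelian subgroup that Theorem~\ref{thm:GL} provides for $D$, and let $P=\pi^{-1}(T)$. As $[P,P]\leq\ker\pi$, Lemma~\ref{lem:descent}(1) gives $\mu(P)\leq3r\alpha$. Hence
\[\abs D^{c/n^9}\leq2L^3\abs{D^2\cap T}\leq2L^3\abs{B^4\cap P}\leq2L^6e^{3r\alpha}\leq e^{4r\alpha}.\]
By Lemma~\ref{lem:slice}(3), $\mu(N)\leq2\alpha+\log\abs D=O(d^{18}r\alpha)$. So $\mu(G)=O(d^{18}r^3\alpha)$, and \eqref{eq:B} gives $\log\abs A=O(d^{18}r^5\log^22K)$. The theorem follows since $m\geq2^r$.
\end{proof}

\section{Linear groups: an outline}\label{sec:strategy}

\subsection{Strategy}
Theorem~\ref{thm:GL} amounts to the bound $\mu(\GL_d(\FF))=O(d^9\alpha)$. Informally, call a quantity small if its logarithm is at most $d^{O(1)}\alpha$. We know from Section~\ref{sec:descent} that $\abs{A_H}$ is small if $H$ is solvable or if $\abs{A_{[H,H]}}$ is small. There are three further steps.
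\begin{enumerate}[(i)]
\item If the short products of elements of $A_H$ have few eigenvalues in total, then $\abs{A_H}$ is small.
\item If the short products of elements of $A$ have many eigenvalues, then for some subgroup $H$, some character $\phi\colon H\to\FF^\times$ takes many values on $A_H$.
\item No character takes many values. Indeed, at little cost to $\abs{\phi(A_H)}$ we can shrink $H$ until it preserves the generalized eigenspaces of all short products that it contains. Those products that lie in $[H,H]$ then have only roots of unity of order at most $d$ as eigenvalues, so (i) applies to $[H,H]$.
\end{enumerate}
Steps (ii) and (iii) come from the same fact: if one short product splits $\FF^d$ into two pieces with disjoint spectra, then a sizeable proportion of slightly longer products admit a conjugate splitting.

\subsection{Relation to earlier methods}
Step (i) is Burnside's classical trace argument. Counting traces to find commuting elements in a set of small tripling goes back to Helfgott \cite{Helfgott}, and traces also play a central role in \cite{Sch}. Step (iii) resembles the Frattini argument.

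The product theorems of \cite{BGT,PS} count regular semisimple elements in the conjugates of a maximal torus. They rely on escape from subvarieties, which costs long products when $d$ is large; see \cite{BDH}, where escape is also reduced to a linear problem in higher dimension. Lemma~\ref{lem:key} is a count of this kind for the centralizer of a single projection. It needs no generation hypothesis, and lengthens products by only two factors. Its proof uses the rank argument behind the uncertainty inequalities of Meshulam \cite{Meshulam} and of Goldstein, Guralnick and Isaacs \cite{GGI}: a nonzero function whose translates span a space of low dimension has large support. As in the lemma of Croot, Lev and Pach \cite{CLP}, the dimension is bounded by counting monomials.

\section{Counting eigenvalues}\label{sec:GL}

It suffices to prove Theorem~\ref{thm:GL} over the algebraic closure of $\FF$, since the resulting subgroup can be intersected with $\GL_d(\FF)$. We therefore assume that $\FF$ is algebraically closed.

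\subsection{Spectral projections}
A \emph{spectral projection} of $g\in\GL_d(\FF)$ is the projection onto the sum of some of its generalized eigenspaces along the sum of the others. There are at most $2^d$ of these. An idempotent matrix $e$ is a spectral projection of $g$ if and only if it commutes with $g$ and the restrictions of $g$ to $\im e$ and $\ker e$ have no common eigenvalue.

\begin{lemma}\label{lem:key}
Let $X\subset\GL_d(\FF)$ be finite, and let $e$ be a spectral projection of $g\in\GL_d(\FF)$. Then at least $8^{-d^2}\abs X$ elements of $XgX^{-1}$ have a spectral projection of the form $xex^{-1}$ with $x\in X$.
\end{lemma}

\begin{proof}
For each idempotent $f$ of this form, let $X_f=\{x\in X:xex^{-1}=f\}$, and let $Y_f$ be the set of elements of $XgX^{-1}$ having $f$ as a spectral projection. The sets $X_f$ partition $X$, and no matrix lies in more than $2^d$ of the sets $Y_f$. So it is enough to show that $\abs{X_f}\leq4^{d^2}\abs{Y_f}$.

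For a matrix $z$, let $z_1,z_2$ be its diagonal blocks with respect to $\FF^d=\im f\oplus\ker f$, and put
\[P(z)=\det(z_1\otimes1-1\otimes z_2),\]
an empty determinant being $1$. This polynomial has degree at most $d^2$ in the entries of $z$, and it is nonzero exactly when $z_1$ and $z_2$ have no common eigenvalue. For $x,y\in X_f$ put $P_y(x)=P(xgy^{-1})$. The matrix $xgy^{-1}$ commutes with $f$, because
\[fxgy^{-1}=xegy^{-1}=xgey^{-1}=xgy^{-1}f.\]
Thus $P_y(x)\neq0$ if and only if $xgy^{-1}\in Y_f$. It follows that each function $P_y\colon X_f\to\FF$ is nonzero at no more than $\abs{Y_f}$ points, and that $P_x(x)\neq0$ for every $x\in X_f$.

Each $P_y$ is a polynomial of degree at most $d^2$ in the $d^2$ entries of $x$. So these functions span a space of dimension at most $\binom{2d^2}{d^2}\leq4^{d^2}$. Choose a basis of this space from among them. The supports of the basis functions cover $X_f$, since $P_x(x)\neq0$ for every $x$. Hence $\abs{X_f}\leq4^{d^2}\abs{Y_f}$.
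\end{proof}

\subsection{The three steps}
Fix a $K$-approximate group $A\subset\Gamma=\GL_d(\FF)$, and define $\mu$ and $\alpha$ as in Section~\ref{sec:descent}. By Lemma~\ref{lem:depth}, the results there apply with $r=d^2$. Put $k=2d^2$, and for $H\leq\Gamma$ let $\Lambda(H)$ be the set of all eigenvalues of elements of $A^k\cap H$.

We use Burnside's theorem: a group acting irreducibly on a finite-dimensional space $W$ over an algebraically closed field spans $\End(W)$. A short proof, valid in any characteristic, is in \cite{LR}.

\begin{lemma}\label{lem:burnside}
Every $H\leq\Gamma$ satisfies $\mu(H)\leq d^3\log\abs{\Lambda(H)}+6d^4\alpha$.
\end{lemma}

\begin{proof}
Replacing $H$ by $\langle A_H\rangle$ does not change $A_H$ or enlarge $\Lambda(H)$, so assume that $A_H$ generates $H$. The linear spans of $\{1\},A_H,(A_H)^2,\dots$ increase strictly until they reach the span of $H$. So $(A_H)^{d^2-1}$ has the same span as $H$.

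Let $\rho_i\colon H\to\GL(W_i)$ be the composition factors of the $H$-module $\FF^d$, and let $d_i=\dim W_i$. By Burnside's theorem, there are $d_i^2$ elements $b\in(A_H)^{d^2-1}$ whose images form a basis of $\End(W_i)$. As the trace form is nondegenerate, $\rho_i(x)$ is determined by the corresponding $d_i^2$ traces $\tr\rho_i(bx)$. For $x\in A_H$ we have $bx\in A^k\cap H$, so each trace is a sum of $d_i$ elements of $\Lambda(H)$. Writing $\rho=\bigoplus_i\rho_i$, we obtain
\[\abs{\rho(A_H)}\leq\prod_i\abs{\Lambda(H)}^{d_i^3}\leq\abs{\Lambda(H)}^{d^3}.\]
The kernel of $\rho$ is unitriangular in a suitable basis, hence solvable, so $\mu(\ker\rho)\leq5d^4\alpha$ by Corollary~\ref{cor:solv}. Now apply Lemma~\ref{lem:slice}(3).
\end{proof}

\begin{lemma}\label{lem:character}
There are a subgroup $H\leq\Gamma$ and a homomorphism $\phi\colon H\to\FF^\times$ such that
\[\abs{\Lambda(\Gamma)}\leq(2K)^{O(d^2)}\abs{\phi(A_H)}.\]
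\end{lemma}

\begin{proof}
For each $\lambda\in\Lambda(\Gamma)$ choose $g_\lambda\in A^k$ with eigenvalue $\lambda$, and let $e_\lambda$ be its spectral projection onto the generalized $\lambda$-eigenspace. By Lemma~\ref{lem:key} with $X=A$, at least $8^{-d^2}\abs A$ elements of $A^{k+2}$ have a spectral projection $ae_\lambda a^{-1}$ with $a\in A$. Since $\abs{A^{k+2}}\leq K^{k+1}\abs A$, a single element has this property for at least $8^{-d^2}K^{-k-1}\abs{\Lambda(\Gamma)}$ values of $\lambda$. That element has at most $2^d$ spectral projections. So there are an idempotent $e$, a set $\Lambda'\subset\Lambda(\Gamma)$ and elements $a_\lambda\in A$ with
\[\abs{\Lambda'}\geq2^{-d}8^{-d^2}K^{-k-1}\abs{\Lambda(\Gamma)}\qquad\text{and}\qquad a_\lambda e_\lambda a_\lambda^{-1}=e\quad\text{for all }\lambda\in\Lambda'.\]

Let $H=C_\Gamma(e)$ and $\phi(h)=\det(h|_{\im e})$, and let $n\in\{1,\dots,d\}$ be the rank of $e$. For $\lambda\in\Lambda'$, the element $a_\lambda g_\lambda a_\lambda^{-1}$ lies in $A^{k+2}\cap H$, and $\phi$ sends it to $\lambda^n$. The map $\lambda\mapsto\lambda^n$ is at most $d$-to-one, so Lemma~\ref{lem:slice}(1) gives $\abs{\Lambda'}\leq dK^{k+1}\abs{\phi(A_H)}$.
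\end{proof}

\begin{lemma}\label{lem:frattini}
For every $H\leq\Gamma$ and every homomorphism $\phi\colon H\to\FF^\times$, we have $\log\abs{\phi(A_H)}=O(d^6\alpha)$.
\end{lemma}

\begin{proof}
Let $e$ be a spectral projection of some $g\in A^k\cap H$. Lemma~\ref{lem:key} with $X=A_H$ gives a set $Y\subset A^{k+4}\cap H$ of size at least $8^{-d^2}\abs{A_H}$ such that, for each $y\in Y$, some $x\in A_H$ has $x^{-1}yx\in A^{k+8}\cap C_H(e)$. As $\phi$ is invariant under conjugation in $H$, we have $\phi(Y)\subset\phi(A^{k+8}\cap C_H(e))$. Parts (4) and (1) of Lemma~\ref{lem:slice} now give
\begin{equation}\label{eq:frattini}
\abs{\phi(A_H)}\leq8^{d^2}K^{k+5}\abs{\phi(Y)}\leq8^{d^2}K^{2k+12}\abs{\phi(A_{C_H(e)})}.
\end{equation}

If some such $e$ fails to commute with all of $H$, replace $H$ by $C_H(e)$ and repeat. Each projection chosen lies outside the span of the earlier ones, since those commute with the current group. So there are at most $d^2$ replacements, and by \eqref{eq:frattini} they reduce $\log\abs{\phi(A_H)}$ by $O(d^4\log2K)=O(d^4\alpha)$ in total. We may therefore assume that $H$ preserves every generalized eigenspace of every element of $A^k\cap H$.

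Let $\lambda$ be an eigenvalue of some $g\in A^k\cap[H,H]$, with generalized eigenspace $W$. The map $h\mapsto\det(h|_W)$ is a homomorphism $H\to\FF^\times$, so it is trivial on $[H,H]$, and thus $\lambda^{\dim W}=1$. It follows that $\abs{\Lambda([H,H])}\leq d^2$, and Lemma~\ref{lem:burnside} gives $\mu([H,H])=O(d^4\alpha)$. By Lemma~\ref{lem:descent}(1), $\log\abs{\phi(A_H)}\leq\mu(H)=O(d^6\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Lemmas~\ref{lem:character} and~\ref{lem:frattini} give $\log\abs{\Lambda(\Gamma)}=O(d^6\alpha)$. By Lemma~\ref{lem:burnside}, $\log\abs{A^2}=\mu(\Gamma)=O(d^9\alpha)$. If $H$ is an abelian subgroup maximizing $\abs{A^2\cap H}$, then $\alpha\leq10\log(2K\abs{A^2\cap H})$, and the theorem follows.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have not tried to optimize the exponents. The quantity $d^9$ in Theorem~\ref{thm:GL} cannot be replaced by anything of smaller order than $d^{1/3}$ \cite[Section~12.1]{Sch}, and it would be interesting to know the true rate of growth.

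Schildkraut also conjectures a quasi-polynomial bound with no hypothesis on the ambient group \cite[Conjecture~12.1]{Sch}. Our argument does not settle this, since it handles a simple factor only through a linear representation of small dimension.

\appendix

\section{Simple groups without large alternating subquotients}\label{sec:cfsg}

The classification states that every finite simple group is cyclic, alternating, classical, exceptional of Lie type (including the Tits group), or one of $26$ sporadic groups. See \cite{Wilson} for these families, and \cite[Appendix~A]{Sch} for a similar case analysis.

\begin{proof}[Proof of Lemma~\ref{lem:cfsg}]
Let $S$ be the simple group. If $S$ is cyclic, it embeds in $\GL_1(\mathbb C)$. If $S=\Alt(n)$, then $n<d$ and we use permutation matrices. The sporadic groups are finite in number, and each exceptional group acts faithfully on a Lie algebra of dimension at most $248$.

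It remains to treat a classical group $S=\Omega/Z$. Here $\Omega$ is the last term of the derived series of a group $I$, which is either $\GL(V)$ or the isometry group of a nondegenerate symplectic, unitary or quadratic form on a finite vector space $V$, and $Z$ consists of the scalars in $\Omega$. Conjugation embeds $S$ in $\GL(\End(V))$, so it suffices to show that $\dim V=O(d)$.

When there is a form, $V$ has an orthogonal direct summand that is the orthogonal sum of $\ell\geq\frac12\dim V-1$ hyperbolic planes. Permuting these planes embeds $\Alt(\ell)$ in $I$. When $I=\GL(V)$, permute a basis instead, with $\ell=\dim V$. If $\ell\geq5$, this copy of $\Alt(\ell)$ is perfect and has trivial center, so it lies in $\Omega$ and embeds in $S$. Therefore $\ell<\max(d,5)$, and $\dim V=O(d)$.
\end{proof}

\end{document}
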